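\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[breaklinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}
\newcommand{\exh}{\ex_{\mathrm{hom}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{The Tur\'an density of long tight cycles in large odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Tur\'an density of the $k$-uniform tight cycle of length~$\ell$ whenever $k$ is a sufficiently large odd integer and $\ell$ is large and coprime to~$k$. It equals
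\[
\max_{0\le b\le 1/2}\frac{1-(1-2b)^k-2b^k}{2(1-b^k)}.
\]
Moreover, we show that the densest hypergraphs with no homomorphic image of this cycle are iterated blow-ups, as Sankar conjectured.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-subsets, called edges, of a vertex set $V(H)$. The \emph{Tur\'an number} $\ex(n,F)$ of a $k$-graph $F$ is the largest number of edges in an $n$-vertex $k$-graph with no copy of~$F$, and its \emph{Tur\'an density} is $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nk$. For $k\ge3$ few non-zero Tur\'an densities are known, see the survey of Keevash~\cite{Keevash}.

The \emph{tight cycle} $C_\ell^{(k)}$ has $\ell$ cyclically ordered vertices, any $k$ consecutive ones forming an edge. If $k$ divides $\ell$, then $\pi(C_\ell^{(k)})=0$ by a theorem of Erd\H os~\cite{Erdos}. For $k=3$, Mubayi and R\"odl~\cite{MR} gave an iterated construction of density $2\sqrt3-3$. Kam\v cev, Letzter and Pokrovskiy~\cite{KLP} proved that $\pi(C_\ell^{(3)})=2\sqrt3-3$ for all large $\ell$ not divisible by~$3$, and Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} showed that $\ell\ge7$ is enough. For $k=4$, Sankar~\cite{Sankar} proved that $\pi(C_\ell^{(4)})=1/2$ for all large $\ell$ not divisible by~$4$. Chen, Hou, Liu, Zhang and Zhao~\cite{CHLZZ} obtained the same value for all $\ell\ge10$ with $\ell\equiv2\pmod4$. See~\cite{BL,LSZ} for results on related problems.

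We call a $k$-graph \emph{$F$-hom-free} if $F$ has no homomorphism to it. Let $\exh(n,F)$ be the largest size of such a $k$-graph on $n$ vertices, and call those attaining it \emph{extremal}. It is well known that $\exh(n,F)/\binom nk$ is non-increasing and tends to $\pi(F)$, see~\cite[Section~2]{Keevash}. Sankar~\cite[Conjecture~7.4]{Sankar} conjectured that, for large $\ell$ coprime to~$k$ and large~$n$, the extremal $C_\ell^{(k)}$-hom-free $k$-graphs are complete oddly bipartite when $k$ is even and are iterated blow-ups when $k$ is odd. As far as we know, no odd $k\ge5$ has been settled.

In this paper, we solve the odd case for all large~$k$. Let
\[
\pi_k=\max_{0\le b\le 1/2}\frac{1-(1-2b)^k-2b^k}{2(1-b^k)}.
\]
Note that $\pi_3=2\sqrt3-3$.

\begin{thm}\label{thm:density}
There exists $k_0$ such that, for every odd $k\ge k_0$ and every $\ell\ge5^{k^2}$ coprime to~$k$, we have $\pi(C_\ell^{(k)})=\pi_k$.
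\end{thm}

In particular, for every large prime $k$, this gives the Tur\'an density of all long $k$-uniform tight cycles of length not divisible by~$k$. We also find the extremal $k$-graphs. For disjoint sets $A$ and $B$, let $P(A,B)$ consist of the $k$-subsets of $A\cup B$ with an even number of vertices in~$A$, and let $P^+(A,B)$ consist of those for which this number is even and positive.

\begin{thm}\label{thm:structure}
Let $k$ and $\ell$ be as in Theorem~\ref{thm:density} and let $n$ be sufficiently large. Every extremal $C_\ell^{(k)}$-hom-free $k$-graph $H$ on $n$ vertices has a vertex partition $A\cup B$ with $|B|=(1/3+O(\log k/k))n$ such that $H=P^+(A,B)\cup H[B]$ and $H[B]$ is again extremal.
\end{thm}

We now sketch the proof. The gap $1/2-\pi_k$ has order $3^{-k}$, so we need a stability theorem that loses very little in terms of~$k$. We obtain one that loses only a polynomial factor (Lemma~\ref{lem:stability}). For this we use link graphs in a way that resembles the \emph{blueprints} of Lo and Pfenninger~\cite{LP}: they follow the tight components of a $k$-graph through the link graphs of its $(k-2)$-sets, and show that the information carried by these link graphs agrees on neighbouring $(k-2)$-sets. Our blueprint records a partition of the vertices of each link graph. We show that, for almost all $(k-2)$-sets, it is essentially the same bipartition.

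To control the blueprint, we introduce an operation called a \emph{switch}. It cancels edges against non-edges in pairs while preserving a simple invariant. Each flaw in the blueprint leads to non-edges that are never cancelled, and there is little room for these. Once $H$ is known to be close to some $P(A,B)$, an entropy argument shows that the wrong edges of $H$ are outnumbered by the missing ones.

The paper is organised as follows. Section~\ref{sec:prelim} contains notation and basic tools, and Section~\ref{sec:example} contains the lower bound. We study switches in Section~\ref{sec:switch} and blueprints in Section~\ref{sec:blueprint}. We prove Theorems~\ref{thm:density} and~\ref{thm:structure} in Section~\ref{sec:proof} and end with some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge3$. We write $[k]=\{1,\dots,k\}$ and $z_+=\max\{z,0\}$, and we write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. A \emph{facet} is a set of $k-1$ vertices. For a $k$-graph $H$, the degree $d_H(S)$ of a facet $S$ is the number of edges containing it, and $\partial H$ is the set of facets of positive degree. Terms $o(\cdot)$ refer to $n\to\infty$ with $k$ fixed, and terms $o_k(1)$ refer to $k\to\infty$. Constants implicit in $O(\cdot)$ are absolute, while those in $O_k(\cdot)$ may depend on~$k$.

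An \emph{ordered edge} is a $k$-tuple whose entries form an edge. A \emph{walk} is a sequence of ordered edges in which consecutive terms differ in at most one position, and its length is its number of steps. Two ordered edges are in the same \emph{component} if a walk joins them. Thus components are ordered versions of tight components.

Distinct positions $i,j\in[k]$ are \emph{$r$-linked at $x$} if a walk of length at most $r$ leads from $x$ to the tuple obtained by swapping $x_i$ and~$x_j$. Let $L_r(x)$ be the graph on $[k]$ formed by these pairs. We call $H$ \emph{$r$-split} if $L_r(x)$ is disconnected for every ordered edge~$x$, and \emph{split} if it is $r$-split for all~$r$. Applying one permutation of the positions to all terms of a walk gives a walk. So we have the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $w\notin x$ and both $x-x_i+w$ and $x-x_j+w$ are edges, then $ij\in L_3(x)$. (Replace $x_i$ by $w$, then $x_j$ by $x_i$, then $w$ by~$x_j$.)
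\item\label{L2} If a walk of length $s$ joins $x$ and $x'$, then $L_r(x')\subseteq L_{r+2s}(x)$.
\item\label{L3} If two permutations of the positions of $x$ are realised by walks of lengths $r$ and~$r'$, then their product is realised by a walk of length $r+r'$.
\end{enumerate}
By~\ref{L3}, being equal or $r$-linked at $x$ for some $r$ is an equivalence relation on~$[k]$. We call its classes \emph{blocks}. By~\ref{L2}, they depend only on the component of~$x$. We also view them as a partition of the vertices of the underlying edge. If $H$ is split, then every edge has at least two blocks.

The next two propositions are versions of arguments from~\cite{KLP,Sankar}. We include their short proofs.

\begin{prop}\label{prop:split}
If $\ell\ge k^3r+k$, then every $C_\ell^{(k)}$-hom-free $k$-graph is $r$-split.
\end{prop}
\begin{proof}
Suppose that $L_r(x)$ is connected. Write $\ell=qk+k-s$ with $0\le s<k$, so $q\ge k^2r$. Every permutation of $[k]$ is a product of at most $k^2$ transpositions from $L_r(x)$. By~\ref{L3}, there is a walk of length exactly $q$ from $x$ to $(x_{s+1},\dots,x_k,x_1,\dots,x_s)$. Concatenate its terms and append $x_{s+1},\dots,x_k$. We get a sequence of $\ell+k$ vertices that begins and ends with~$x$, and in which any $k$ consecutive vertices form an edge. This is a homomorphic image of $C_\ell^{(k)}$.
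\end{proof}

\begin{prop}\label{prop:clean}
Let $\eta>0$ and $r\ge(2k+1)\eta^{-k}$. Every $r$-split $k$-graph on $n$ vertices can be made split by deleting at most $\eta n\binom n{k-1}$ edges.
\end{prop}
\begin{proof}
While some facet has positive degree less than $\eta n$, delete all edges containing it. In the resulting $k$-graph, we can reach at least $(\eta n)^k$ ordered edges from any given one by changing the positions $1,\dots,k$ in turn. These sets are disjoint for terms of a shortest walk that are at least $2k+1$ steps apart. Hence every shortest walk has length at most~$r$, and the $k$-graph is split.
\end{proof}

An edge $x$ of an $m$-graph $G$ is \emph{separable} if it has a partition into non-empty sets $Q$ and $Q'$ such that there are no $u\in Q$, $u'\in Q'$ and $w\notin x$ with $x-u+w,\,x-u'+w\in G$.

\begin{prop}\label{prop:separable}
Let $m$ be fixed and $n$ be large. An $m$-graph on $n$ vertices with $M$ non-edges has at most $1.415M$ separable edges.
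\end{prop}
\begin{proof}
Each non-edge gives weight $1/m$ to each of its $(m-1)$-subsets, which shares it equally among the edges containing it. It also gives weight $1/(n-m)$ to each of its $(m+1)$-supersets, which shares it equally among the edges inside it. The total weight is $2M$, so it suffices to show that a separable edge $x=Q\cup Q'$ receives at least $\sqrt2-o(1)$.

Partition the vertices outside $x$ into $Z$ and $Z'$ so that those in $Z$ can replace only vertices of~$Q$ and those in $Z'$ can replace only vertices of~$Q'$. Let $t=|Q|/m$, $\alpha=|Z|/(n-m)$ and $\beta=1-\alpha$. From its subsets, $x$ receives at least
\[
\frac{t|Z'|}{|Z|+1}+\frac{(1-t)|Z|}{|Z'|+1}.
\]
If $\min\{|Z|,|Z'|\}\le\sqrt n$, then this exceeds~$2$. Otherwise it is $(1-o(1))X$, where $X=t\beta/\alpha+(1-t)\alpha/\beta$. From its supersets, $x$ receives at least
\[
\frac{\alpha|Q'|}{|Q|+1}+\frac{\beta|Q|}{|Q'|+1}\ge\frac Y2,\qquad\text{where } Y=\frac{\alpha(1-t)}t+\frac{\beta t}{1-t}.
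\]
With $p=t\beta$ and $q=(1-t)\alpha$, we have
\[
XY=\frac{p^2}q+\frac{q^2}p+t\alpha+(1-t)\beta\ge p+q+t\alpha+(1-t)\beta=1.
\]
Hence $X+Y/2\ge\sqrt2$.
\end{proof}

Finally, we use the following consequence of the Loomis--Whitney inequality~\cite{LW}. A \emph{line in direction $i$} in a product $X_1\times\dots\times X_k$ is obtained by fixing all coordinates except the $i$-th.

\begin{fact}\label{fact:LW}
If a subset of a finite product $X_1\times\dots\times X_k$ has density $\zeta$, then for some~$i$ it meets at least a $\zeta^{1-1/k}$ proportion of the lines in direction~$i$.
\end{fact}

\section{Extremal example}\label{sec:example}

In this section, we prove the lower bound in Theorem~\ref{thm:density}. For odd $k$ and $|A\cup B|=n$ with $|B|=bn$, we have
\begin{equation}\label{eq:size}
|P^+(A,B)|=(g(b)+o(1))\binom nk,\qquad\text{where } g(b)=\frac{1-(1-2b)^k}2-b^k.
\end{equation}

\begin{prop}\label{prop:example}
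Let $k$ be odd and let $\ell>k$ be coprime to~$k$. If $H'$ is a $C_\ell^{(k)}$-hom-free $k$-graph on~$B$, then $P^+(A,B)\cup H'$ is $C_\ell^{(k)}$-hom-free. Consequently,
\[
\pi(C_\ell^{(k)})\ge\pi_k\ge1/2-2\cdot3^{-k}.
\]
\end{prop}
\begin{proof}
Consider a homomorphic image of $C_\ell^{(k)}$. The number of vertices that an edge has in $A$ is even and changes by at most one between consecutive edges, so it is constant. It is not zero, as $H'$ is hom-free. Now membership of $A$ along the cycle has periods $k$ and~$\ell$, and hence period~$1$. So every edge has $k$ vertices in~$A$, which is impossible for odd~$k$.

Taking $H'$ extremal shows that $\pi=\pi(C_\ell^{(k)})$ satisfies $\pi\ge g(b)+b^k\pi$ for all $b\in[0,1/2]$. Thus $\pi\ge\pi_k$. The last inequality follows by taking $b=1/3$.
\end{proof}

\section{Switches}\label{sec:switch}

Throughout this section, $H$ is a split $k$-graph on $n$ vertices. Components and blocks always refer to~$H$.

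Let $y$ be a $k$-set and fix an ordering of it. An edge $y-u+w$ inherits an ordering by putting $w$ in the position of~$u$. Two such edges \emph{disagree at $y$} if, with the inherited orderings, they lie in different components. This does not depend on the ordering of~$y$. We say that $E\subseteq H$ \emph{forces} $y$ if two edges of $E$ disagree at~$y$. Note that a forced set is not an edge of~$H$.

\begin{defn}
A \emph{state} is a pair $(E,N)$, where $E\subseteq H$ and $N$ is a set of non-edges of $H$ containing every $k$-set forced by~$E$. Its \emph{surplus} is $|N|-|E|$.
\end{defn}

For example, $H$ and its complement form a state.

\begin{fact}\label{fact:cross}
Let $(E,N)$ be a state, let $u$ and $u'$ be in different blocks of $x\in E$ and let $v\notin x$. If $x-u+v\in E$, then $x-u'+v\in N$.
\end{fact}
\begin{proof}
Order $x$, and order $y=x-u'+v$ by putting $v$ in the position of~$u'$. Then $x$ inherits its own ordering. The edge $x-u+v$ inherits an ordering that is one step away from $x$ with $u$ and $u'$ swapped. So the two edges disagree at~$y$.
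\end{proof}

Let $a$ and $b$ be distinct vertices. To \emph{switch $ab$} in a state $(E,N)$, we do the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For each facet $S$ avoiding $a$ and $b$ such that one of $S+a$ and $S+b$ is in $E$ and the other is in~$N$, we remove both.
\item\label{S2} We remove from $E$ all edges containing both $a$ and~$b$.
\end{enumerate}
A switch changes the surplus by at most $n^{k-2}$. The pairing in~\ref{S1} is reminiscent of the element matchings of discrete Morse theory~\cite{Jonsson}. To \emph{delete} a vertex, we remove from $E$ and $N$ all sets containing it.

\begin{lem}\label{lem:invariant}
Switches and deletions turn states into states.
\end{lem}
\begin{proof}
After deleting $u$, no set $y$ containing $u$ is forced, since all remaining edges that share a facet with $y$ contain $y-u$.

Suppose that switching $ab$ turns $(E,N)$ into $(E',N')$ and that $E'$ forces some $y\notin N'$. As $y\in N$, we may assume that $y=S+a$ and $x'=S+b\in E$. Some $x=y-v+w\in E'$ disagrees with $x'$ at~$y$. Then $v\ne a$, as otherwise $x$ and $x'$ would both contain~$S$, and so $w\ne b$ by~\ref{S2}. Let $z=x-a+b=x'-v+w$. For a suitable ordering of $z$, the edges $x$ and $x'$ inherit the same orderings from $z$ as from~$y$. So they disagree at~$z$, and $z\in N$. But then $x$ was removed in~\ref{S1}, a contradiction.
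\end{proof}

\begin{lem}\label{lem:surplus}
Every state has surplus at least $-o(n^k)$.
\end{lem}
\begin{proof}
Fix $\eps>0$ and suppose that $|E|\ge\eps n^k$. At least $\eps n^k/2$ edges $x\in E$ have a facet $x-u$ with $d_E(x-u)\ge\eps n/2$. For each of them, choose $u'\in x$ outside the block of~$u$. By Fact~\ref{fact:cross}, there are at least $\eps^2n^{k+1}/5$ triples $(x,u',v)$ with $x\in E$ and $x-u'+v\in N$. So some switch removes at least $\eps^2n^{k-1}/5$ edges. After at most $5n/\eps^2$ such switches, fewer than $\eps n^k$ edges remain. Hence the original surplus was at least $-\eps n^k-5n^{k-1}/\eps^2$.
\end{proof}

The following lemma shows that non-edges on facets of small degree cannot all be cancelled. It is important for us that its constant is polynomial in~$k$.

\begin{lem}\label{lem:thin}
Every state $(E,N)$ has surplus at least
\[
\frac1{40k^2}\sum_S\big(d_N(S)-4k\,d_E(S)\big)_+-o(n^k),
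\]
where the sum is over all facets.
\end{lem}
\begin{proof}
For any state, let $p(S)=(d_N(S)-2k\,d_E(S))_+$ and $q(S)=(d_E(S)-2k\,d_N(S))_+$.

\begin{claim}\label{claim:pq}
In every state, $\sum_Sq(S)\le\frac34\sum_Sp(S)+O_k(n^{k-1})$.
\end{claim}
\begin{proofclaim}
We only need to consider facets $S$ with $q(S)>0$ and $d_E(S)\ge4k$. For each $x=S+u\in E$, choose $u'\in x$ outside the block of $u$ and let $S'=x-u'$. Fact~\ref{fact:cross} gives $d_N(S')\ge d_E(S)-1$ and $d_N(S)\ge d_E(S')-1$. Hence $p(S')\ge q(S)-2k-1$ and $2k\,d_E(S')\le d_E(S)+2k\le\frac32d_E(S)$. It follows that
\[
\frac{q(S)}{d_E(S)}\le\frac3{4k}\cdot\frac{p(S')}{d_E(S')}+\frac{2k+1}{d_E(S)}.
\]
Now sum over all pairs $(x,S)$, noting that each pair $(x,S')$ arises fewer than $k$ times.
\end{proofclaim}

Let $m=\lfloor\sqrt n\rfloor$. A \emph{round} consists of choosing disjoint sets $U,W\subseteq V(H)$ of sizes $m$ and $2km$ uniformly at random, switching all pairs $uw$ with $u\in U$ and $w\in W$ one after another, and then deleting the vertices of~$U$.

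Consider a facet $S$ disjoint from $U\cup W$. Let $e_U$ and $n_U$ be the numbers of $u\in U$ with $S+u\in E$ and $S+u\in N$, respectively, at the start of the round. Define $e_W$ and $n_W$ similarly. After the switches, exactly $(n_U-e_W)_+$ non-edges and $(e_U-n_W)_+$ edges of the form $S+u$ with $u\in U$ remain. The four random variables are hypergeometric with variance $O_k(m)$, and only $O_k(m^2n^{k-2})$ $k$-sets have two vertices in $U\cup W$. So, given the current state, a round decreases the surplus in expectation by
\[
\frac mn\sum_S(p(S)-q(S))-o(mn^{k-1})\ge\frac m{4n}\sum_Sp(S)-o(mn^{k-1}),
\]
using Claim~\ref{claim:pq}.

Starting from $(E,N)$, we perform $\lfloor n/(2k(2k+1)m)\rfloor$ independent rounds. They involve at most $n/2k$ vertices, so each member of $N$ survives with probability at least $1/2$. Degrees never increase, so at the start of each round
\[
\EE\,p(S)\ge\big(d_N(S)/2-2k\,d_E(S)\big)_+,
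\]
where the degrees on the right refer to the initial state. The expected total decrease is therefore at least
\[
\frac1{16k(2k+1)}\sum_S\big(d_N(S)-4k\,d_E(S)\big)_+-o(n^k).
\]
The final surplus is at least $-o(n^k)$ by Lemma~\ref{lem:surplus}, and the result follows.
\end{proof}

\section{Blueprints}\label{sec:blueprint}

Our aim in this section is the following stability result.

\begin{lem}\label{lem:stability}
Let $k\ge3$ be odd and $\gamma>0$. If $H$ is a split $k$-graph on $n$ vertices with $|H|\ge(1/2-\gamma)\binom nk$, then $V(H)$ has a partition $A\cup B$ with
\[
|H\,\triangle\,P(A,B)|\le\big(O(k^6\gamma)+o(1)\big)\binom nk.
\]
\end{lem}

For a $(k-2)$-set $T$, the \emph{link graph} of $T$ consists of the pairs $ac$ with $T+a+c\in H$.

\begin{defn}
Let $T$ be a $(k-2)$-set with a fixed ordering, and let $a$ and $b$ be vertices with $T+a,T+b\in\partial H$. Choose edges $ac$ and $bd$ of the link graph of~$T$. We say that $a$ and $b$ are \emph{aligned over $T$} if $(T,a,c)$ and $(T,b,d)$ lie in the same component of~$H$, and \emph{opposed over $T$} otherwise. This does not depend on $c$, $d$ or the ordering. The \emph{blueprint} of $H$ assigns to each $T$ the partition of the non-isolated vertices of its link graph into classes of aligned vertices.
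\end{defn}

Opposed vertices have no common neighbour in the link graph. We show that their neighbourhoods are usually complementary, whereas aligned vertices usually have the same neighbourhood.

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
The \emph{initial state}, formed by $H$ and its complement, has surplus at most $2\gamma\binom nk$. All probabilities below are stated up to an additive $o(1)$. Call a facet \emph{thin} if its degree in $H$ is at most $n/10k$. A thin facet contributes at least $n/2$ to the sum in Lemma~\ref{lem:thin}, so
\begin{equation}\label{eq:thin}
\text{a random facet is thin with probability }O(k\gamma).
\end{equation}
Let $T$ be a uniformly random $(k-2)$-set and let $a,b,c$ be uniformly random distinct vertices outside it. Call $(T,a,b,c)$ a \emph{gap} if $a$ and $b$ are opposed over $T$ and neither $T+a+c$ nor $T+b+c$ is an edge.

\begin{claim}\label{claim:gap}
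The probability that $(T,a,b,c)$ is a gap is $O(k\gamma)$.
\end{claim}
\begin{proofclaim}
Starting from the initial state, switch $s=\lfloor n/8k\rfloor$ independent uniformly random pairs. The final state $(E,N)$ has surplus at most $(2\gamma+o(1))\binom nk$.

For each gap, fix a vertex $d$ with $T+b+d\in H$ (possibly $d=a$). Call the gap \emph{exposed} if exactly one of the $s$ pairs meets $T\cup\{a,b,c,d\}$ and this pair is~$ab$. This happens with probability at least
\[
s\binom n2^{-1}\Big(1-\frac{2(k+2)s}n\Big)\ge\frac1{8kn}.
\]
Consider an exposed gap. Neither $T+a+c$ nor $T+b+c$ is an edge, so $T+a+c\in N$. Just before $ab$ is switched, the edge $T+b+d$ is still present. If an edge $T+a+w$ with $w\ne b$ is also present, then $w\ne d$ and these two edges disagree at $T+b+w$. So $T+b+w$ is present as a non-edge, and $T+a+w$ is removed in~\ref{S1}. By~\ref{S2}, $T+a+b$ does not survive either. Hence $d_E(T+a)=0$.

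Given the $s$ pairs, an exposed gap is determined by the facet $T+a$ and the vertex~$c$, since $ab$ is the only pair meeting $T+a$. So the number of exposed gaps is at most $\sum_S(d_N(S)-4k\,d_E(S))_+$, which is at most $(80k^2\gamma+o(1))\binom nk$ by Lemma~\ref{lem:thin}. Thus there are at most $(640k^3\gamma+o(1))n\binom nk$ gaps among the $(1-o(1))k(k-1)n\binom nk$ choices of $(T,a,b,c)$.
\end{proofclaim}

For $x\in H$ and $v\notin x$, call $(x,v)$ \emph{irregular} if there are $u,u'$ in different blocks of $x$ such that neither $x-u+v$ nor $x-u'+v$ is an edge, and \emph{regular} otherwise. In the former case $(x-u-u',u,u',v)$ is a gap. So a random $k$-set and a random vertex form an irregular pair with probability $O(k^3\gamma)$.

\begin{claim}\label{claim:aligned}
The probability that $a$ and $b$ are aligned over $T$, $T+a+c\in H$ and $T+b+c\notin H$ is $O(k^4\gamma)$.
\end{claim}
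\begin{proofclaim}
By~\eqref{eq:thin}, we may assume that $T+b$ is not thin. Choose $w$ uniformly among the vertices with $T+b+w\in H$, and let $x=(T,a,c)$ and $x'=(T,b,w)$. The probability that $(x,b)$ is irregular is $O(k^3\gamma)$. The probability that $(x',c)$ is irregular is $O(k^4\gamma)$, as there are at least $n/10k$ choices for~$w$. So it suffices to show that the two pairs cannot both be regular. Suppose that they are. Note that $x$ and $x'$ are in the same component.

If $a$ and $c$ are in different blocks of~$x$, then regularity of $(x,b)$ gives $T+a+b\in H$. Now $(T,a,b)$ and $(T,b,a)$ are both in the component of~$x$, so the last two positions are in the same block, a contradiction.

Hence the last two positions are in the same block. Choose $u\in T$ in another block. By regularity, $z=x-u+b$ and $z'=x'-u+c$ are edges. In $z$ the vertices $a$ and $c$ are in the same block, while in $z'$ the vertices $w$ and $c$ are not. This is impossible, as $z'=z-a+w$.
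\end{proofclaim}

For a $k$-tuple $x$ of vertices, let $f(x)=-1$ if its entries form an edge and $f(x)=1$ otherwise. By~\eqref{eq:thin} and Claims~\ref{claim:gap} and~\ref{claim:aligned}, with probability $1-O(k^4\gamma)$ the product $f(T,a,c)f(T,b,c)$ is given by the blueprint: it is $1$ if $a$ and $b$ are aligned and $-1$ if they are opposed. Using this for two independent vertices $c$ and $d$, we obtain
\begin{equation}\label{eq:square}
\PP\big[f(T,a,c)f(T,b,c)\ne f(T,a,d)f(T,b,d)\big]=O(k^4\gamma).
\end{equation}

We finish with a hybrid argument of the kind used in direct sum testing~\cite{DDGKS}. Choose $x,y\in V(H)^k$ and $S\in V(H)^{k-1}$ independently and uniformly, and let $\chi(u)=f(S,u)$. Let $S_i=(y_1,\dots,y_{i-1},x_{i+1},\dots,x_k)$. As $f$ is symmetric,
\[
f(x)f(y)=\prod_{i\in[k]}f(S_i,x_i)f(S_i,y_i).
\]
Change $S_i$ into $S$ one entry at a time and apply~\eqref{eq:square} at each step. With probability $1-O(k^6\gamma)$, we get $f(x)f(y)=\prod_i\chi(x_i)\chi(y_i)$. Fix $S$ and $y$ for which this holds with that probability over~$x$. Since $k$ is odd, we may change the sign of $\chi$ if necessary so that the identity reads $f(x)=\prod_i\chi(x_i)$. Now take $A=\chi^{-1}(1)$ and $B=\chi^{-1}(-1)$.
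\end{proof}

\section{Extremal hypergraphs}\label{sec:proof}

Throughout this section, $k$ is a large odd integer, $\ell\ge5^{k^2}$ is coprime to~$k$, $n$ is large in terms of $k$ and~$\ell$, and $H$ is an extremal $C_\ell^{(k)}$-hom-free $k$-graph on $n$ vertices. We call a non-negative quantity \emph{tiny} if it is at most $k^{O(1)}3^{-k}$.

By Proposition~\ref{prop:split}, $H$ is $r$-split for $r=(2k+1)4^{k^2}$. By Proposition~\ref{prop:example}, we have $|H|\ge(1/2-2\cdot3^{-k})\binom nk$. Replacing one vertex by a copy of another keeps $H$ hom-free, so any two vertex degrees differ by at most $n^{k-2}$. Hence
\begin{equation}\label{eq:degree}
\text{every vertex lies in at least }(1/2-3\cdot3^{-k})\tbinom{n-1}{k-1}\text{ edges}.
\end{equation}

\subsection{Anchored edges}

Consider a partition $V(H)=A\cup B$ with $|A|,|B|\ge n/4$. \emph{Layer $j$} consists of the $k$-sets with exactly $j$ vertices in~$A$. For even $j\ge2$, let $M_j$ be the set of non-edges in layer~$j$; these are the \emph{missing} edges. For odd~$j$, let $W_j$ be the set of edges in layer~$j$; these are the \emph{wrong} edges. Set $M_0=M_{k+1}=\varnothing$.

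Let $j\ge2$ be even and let $x$ be an edge in layer~$j$. We call $x$ \emph{firm} if $x\cap A$ is not separable in the $j$-graph $\{e\subseteq A:e\cup(x\cap B)\in H\}$, and the same holds with the roles of $A$ and $B$ exchanged. We call $x$ \emph{anchored} if it is firm or shares a facet with a firm edge of layer~$j$. A facet is \emph{anchored} if it lies in an anchored edge, and \emph{loose} otherwise. Let $F_j$ be the family of sets in layer $j$ that are not firm edges, and let $U_j$ be the family of those that are not anchored edges. Applying Proposition~\ref{prop:separable} to all the $j$-graphs and $(k-j)$-graphs above gives
\begin{equation}\label{eq:firm}
|U_j|\le|F_j|\le(1+2\cdot1.415)|M_j|=3.83|M_j|.
\end{equation}

Let $x$ be an ordered edge such that the facet $x-x_i$ is anchored. We define an unordered bipartition $\Pi(x,i)$ of $[k]$ with an $A$-part and a $B$-part. Each $h\ne i$ is placed according to the side of~$x_h$. The position $i$ joins the $A$-part if $|(x-x_i)\cap A|$ is odd, and the $B$-part otherwise.

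\begin{fact}\label{fact:conflict}
If $x$ and $x'$ are joined by a walk of length at most $k$, and $x-x_i$ and $x'-x'_{i'}$ are anchored, then $\Pi(x,i)=\Pi(x',i')$.
\end{fact}
\begin{proof}
Within two steps of $x'$ there is an ordered firm edge whose positions in $A$ and in $B$ are the parts of $\Pi(x',i')$. By~\ref{L1} and~\ref{L2}, these parts are non-empty and connected in $L_{2k+7}(x)$. The same is true of the parts of $\Pi(x,i)$. If the bipartitions differ, then $L_{2k+7}(x)$ is connected, although $H$ is $r$-split.
\end{proof}

In particular, a wrong edge has at most one anchored facet, since moving different positions across the same bipartition of $[k]$ gives different results.

\subsection{Choosing the partition}

\begin{lem}\label{lem:partition}
There are $\eps=k^{O(1)}3^{-k}$ and a partition $V(H)=A\cup B$ such that $|B|=(1/3+O(\log k/k))n$ and every vertex lies in at most $\eps\binom{n-1}{k-1}$ sets of $H\triangle P(A,B)$.
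\end{lem}
\begin{proof}
By Proposition~\ref{prop:clean} with $\eta=4^{-k}$, deleting a tiny proportion of the edges of $H$ gives a split $k$-graph~$H_0$. By Lemma~\ref{lem:stability}, there is a partition $A\cup B$ such that $H_0\triangle P(A,B)$, and hence $H\triangle P(A,B)$, has tiny density. Let $|B|=bn$. By Lemma~\ref{lem:surplus}, $H_0$ has density at most $1/2+o(1)$. Comparing the densities of $H_0$ and $P(A,B)$ shows that $|1-2b|^k$ is tiny, and in particular $b\ge1/4$. Lemma~\ref{lem:surplus} now shows that $H_0[B]$ also has density at most $1/2+o(1)$, so $b^k$ is tiny too. Thus $b=1/3+O(\log k/k)$.

A loose facet that meets $A$ lies in at least $n/4$ members of $\bigcup_jU_j$. So, by~\eqref{eq:firm}, the proportion of loose facets is tiny.

\begin{claim}\label{claim:link}
For each vertex $v$, the family $\{S:S+v\in H\}$ differs in a tiny proportion of facets from $\{S:|S\cap A|\text{ is odd}\}$ or from $\{S:|S\cap A|\text{ is even}\}$.
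\end{claim}
\begin{proofclaim}
Let $G$ be the set of anchored facets $S$ with $S+v\in H$, viewed as a set of $(k-1)$-tuples. By~\eqref{eq:degree}, its density falls short of $1/2$ by at most a tiny amount. Two members of $G$ cannot differ just by exchanging a vertex of $A$ for a vertex of~$B$. Indeed, append $v$ to both. The two bipartitions of $[k]$ in Fact~\ref{fact:conflict} then differ in the exchanged position and in position~$k$, and agree elsewhere, a contradiction.

We generate a uniformly random $z\in V(H)^{k-1}$ as follows. Independently for each $h\in[k-1]$, choose $\alpha_h\in A$ and $\beta_h\in B$ uniformly and declare $h$ \emph{free} with probability~$2b$. If $h$ is free, then a fair coin decides whether $z_h$ is $\alpha_h$ or~$\beta_h$. Otherwise $z_h=\alpha_h$. Fix $i\in[k-1]$. Obtain $z'$ by turning over the coin of $i$ if $i$ is free, and that of the first free index otherwise. If no index is free, which has tiny probability $(1-2b)^{k-1}$, then let $z'=z$.

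The tuple $z'$ is uniform as well, and $z$ and $z'$ can both be in $G$ only if no index is free. Hence exactly one of them is in~$G$, except with tiny probability. Let $\psi(z)\in\mathbb Z_2$ be the sum of the indicator of $z\in G$ and the number of entries of $z$ in~$A$. Conditioning on $i$ being free, we see that changing the $i$-th entry from a random vertex of $A$ to a random vertex of $B$ changes $\psi$ with tiny probability. By passing through a vertex on the other side when necessary, the same holds for resampling the $i$-th entry. Resampling all entries in turn shows that $\psi$ is constant outside a set of tiny density.
\end{proofclaim}

Put the vertices of the first kind in Claim~\ref{claim:link} into $A$ and those of the second kind into~$B$. A vertex that changes sides lies in at least $\frac12\binom{n-1}{k-1}$ sets of the original $H\triangle P(A,B)$, so only a tiny proportion of the vertices do so. The new partition is as required.
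\end{proof}

\subsection{Wrong edges and missing edges}

We now fix $\eps$, $A$ and $B$ as in Lemma~\ref{lem:partition}, with $\eps\ge3^{-k}$. Note that $|A|/|B|=2+o_k(1)$.

\begin{lem}\label{lem:count}
For every odd $j\in[k]$, we have $|M_{j-1}|+|M_{j+1}|\ge2.01|W_j|$.
\end{lem}
\begin{proof}
We may assume that $W_j\ne\varnothing$. Let $t=j/k$. Let $I^-$ and $I^+$ be the sets of loose facets obtained from edges of $W_j$ by removing a vertex of $A$ and of~$B$, respectively. Adding a vertex of $A$ to a member of $I^+$ gives a set in $U_{j+1}$. If $j\ge3$, then adding a vertex of $B$ to a member of $I^-$ gives a set in $U_{j-1}$. Hence, for $j<k$ and $j\ge3$ respectively,
\begin{equation}\label{eq:shadow}
|U_{j+1}|\ge\frac{|A|-k}{j+1}|I^+|\qquad\text{and}\qquad|U_{j-1}|\ge\frac{|B|-k}{k-j+1}|I^-|.
\end{equation}
As a wrong edge has at most one anchored facet, $|I^+|\ge(k-j-1)|W_j|/|B|$ and $|I^-|\ge(j-1)|W_j|/|A|$. So $|U_{j+1}|\ge17|W_j|$ if $t\le1/10$, and $|U_{j-1}|\ge9|W_j|$ if $t\ge19/20$. In both cases we are done by~\eqref{eq:firm}.

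From now on, $1/10<t<19/20$. Let
\[
\lambda=\frac{2^t}{t^t(1-t)^{1-t}}\qquad\text{and}\qquad\rho_h=\binom kh\Big(\frac{|A|}n\Big)^h\Big(\frac{|B|}n\Big)^{k-h}.
\]
By Stirling's formula, for $h\in\{j-1,j,j+1\}$ we have
\begin{equation}\label{eq:lambda}
(\eps/\rho_h)^{1/k}=(1+o_k(1))/\lambda.
\end{equation}

\begin{claim}\label{claim:U}
For $h\in\{j-1,j+1\}$, we have $|U_h|\le(1+o_k(1))(1+3.83/\lambda)|M_h|$.
\end{claim}
\begin{proofclaim}
View $Z=U_h\setminus M_h$ and $F_h$ as subsets of $A^h\times B^{k-h}$, of densities $\zeta$ and~$\phi$. By~\eqref{eq:firm} and Lemma~\ref{lem:partition}, $\zeta\le\phi\le4\eps/\rho_h$. The members of $Z$ are edges that are not anchored. So on a line meeting~$Z$, every tuple with distinct entries is in~$F_h$. Fact~\ref{fact:LW} gives $\phi\ge(1-o(1))\zeta^{1-1/k}$. Thus $|Z|\le(1+o(1))\zeta^{1/k}|F_h|$, and the claim follows from~\eqref{eq:firm} and~\eqref{eq:lambda}.
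\end{proofclaim}

\begin{claim}\label{claim:entropy}
We have $|U_{j-1}|+|U_{j+1}|\ge(1-o_k(1))\dfrac{2^{1-t}}{t(1-t)}|W_j|$.
\end{claim}
\begin{proofclaim}
Let $X_i=A$ for $i\le j$ and $X_i=B$ for $i>j$. Let $\Phi\subseteq X_1\times\dots\times X_k$ be the set of orderings of edges of $W_j$ that lie in this product. By Lemma~\ref{lem:partition}, $\Phi$ has density at most $\phi=k\eps/\rho_j$ in each slice obtained by fixing one coordinate, and hence in the whole product. For $x\in\Phi$, let $D_i(x)$ be the number of members of $\Phi$ on the line through $x$ in direction~$i$. Let $\iota_i(x)=1$ if $x-x_i$ is loose and $\iota_i(x)=0$ otherwise.

Choose $x^0\in\Phi$ uniformly. For $i=1,\dots,k$ in turn, if $\iota_i(x^{i-1})=1$, then choose $x^i$ uniformly among the members of $\Phi$ on the line through $x^{i-1}$ in direction~$i$. Otherwise \emph{skip}~$i$ and set $x^i=x^{i-1}$. Each $x^i$ is uniform in~$\Phi$. All these tuples have the same positions in~$A$, so Fact~\ref{fact:conflict} implies that at most one index is skipped.

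The pair $(x^0,x^k)$ determines the whole sequence. So the conditional entropy of $x^k$ given $x^0$ is $\sum_i\EE[\iota_i\log D_i]$, where the expectation is over a uniform $x\in\Phi$. On the other hand, there are $k+1$ possibilities for the set of skipped indices. Given this set and~$x^0$, the number of possibilities for $x^k$ is at most $\phi\prod|X_i|$, the product being over the indices that are not skipped. Hence the conditional entropy is at most $\log((k+1)\phi)+\sum_i\EE[\iota_i]\log|X_i|$. By~\eqref{eq:lambda}, it follows that
\begin{equation}\label{eq:entropy}
\frac1k\sum_{i\in[k]}\EE\Big[\iota_i\log\frac{|X_i|}{D_i}\Big]\ge\log\lambda-o_k(1).
\end{equation}
Next, $|I^-|=|W_j|\sum_{i\le j}\EE[\iota_i/D_i]$ and $|I^+|=|W_j|\sum_{i>j}\EE[\iota_i/D_i]$. Let $c_i=1/(2(1-t))$ for $i\le j$ and $c_i=2/t$ for $i>j$. By~\eqref{eq:shadow},
\[
\frac{|U_{j-1}|+|U_{j+1}|}{|W_j|}\ge\frac{1-o_k(1)}k\sum_{i\in[k]}\EE\Big[\iota_ic_i\frac{|X_i|}{D_i}\Big].
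\]
For a uniformly random $(x,i)\in\Phi\times[k]$, the event $\iota_i(x)=1$ has probability at least $1-1/k$. We condition on this event and apply Jensen's inequality. By~\eqref{eq:entropy}, the right-hand side above is at least
\[
(1-o_k(1))\,\lambda\Big(\frac1{2(1-t)}\Big)^t\Big(\frac2t\Big)^{1-t}=(1-o_k(1))\frac{2^{1-t}}{t(1-t)}.\qedhere
\]
\end{proofclaim}

Let $z=t(1-t)\le1/4$. The weighted AM--GM inequality gives $t^t(1-t)^{1-t}\le t^2+(1-t)^2=1-2z$. By Claims~\ref{claim:U} and~\ref{claim:entropy},
\[
\frac{|M_{j-1}|+|M_{j+1}|}{|W_j|}\ge\frac{2-o_k(1)}{z\big(2^t+3.83\,t^t(1-t)^{1-t}\big)}\ge\frac{2-o_k(1)}{z(5.83-7.66z)}.
\]
The last denominator is increasing for $0\le z\le1/4$ and is less than $0.98$ at $z=1/4$. So the ratio is at least $2.01$ for large~$k$.
\end{proof}

We are now ready to prove our main results.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $M=\bigcup_jM_j$ and $W=\bigcup_jW_j$. Summing Lemma~\ref{lem:count} over all odd $j$ gives $2|M|\ge2.01|W|$. By Proposition~\ref{prop:example}, the $k$-graph $P^+(A,B)\cup H[B]$ is $C_\ell^{(k)}$-hom-free. It has $|H|+|M|-|W|$ edges, so $|M|\le|W|$ as $H$ is extremal. Hence $M=W=\varnothing$, that is, $H=P^+(A,B)\cup H[B]$. If $H[B]$ were not extremal, then replacing it and using Proposition~\ref{prop:example} again would give a larger hom-free $k$-graph.
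\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Apply Theorem~\ref{thm:structure} along a sequence of $n$ for which $|B|/n$ converges, say to~$b$. Then $0<b<1/2$. By~\eqref{eq:size}, $\pi=\pi(C_\ell^{(k)})$ satisfies $\pi=g(b)+b^k\pi$, so $\pi\le\pi_k$. The reverse inequality is Proposition~\ref{prop:example}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have not computed $k_0$, and our proof leaves the odd uniformities $5\le k<k_0$ open. The results of Sections~\ref{sec:switch} and~\ref{sec:blueprint} hold for all odd $k\ge3$. We need $k$ to be large only in Section~\ref{sec:proof}, where $3^{-k}$ has to outweigh the polynomial loss in Lemma~\ref{lem:stability}. We expect that $\pi(C_\ell^{(k)})=\pi_k$ for all odd $k$ and all large $\ell$ coprime to~$k$.

The bound $\ell\ge5^{k^2}$ comes from Proposition~\ref{prop:clean} and is surely far from optimal. It would be interesting to know whether a polynomial bound suffices. Finally, if $k$ is odd and $1<\gcd(k,\ell)<k$, then $P^+(A,B)$ contains $C_\ell^{(k)}$ whenever $A$ and $B$ are large, so a different construction is needed. We ask for the Tur\'an density of long tight cycles in this case.

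\end{document}
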